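# Every smooth Gizatullin surface has the density property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth complex affine surface completable by a chain of rational curves has the density property. We also prove Andrist's conjecture that homogeneous Gizatullin surfaces have the algebraic density property, and we characterize the algebraic density property among smooth affine surfaces with a $\mathbb G_a$-action. The main geometric step moves a pair of zero weights along the boundary chain, as in the work of Flenner, Kaliman and Zaidenberg on $\mathbb C^*$-surfaces, and uses the resulting charts to change the algebraic structure of the surface.

## 1. Introduction

All varieties are complex and irreducible. For a smooth affine variety $X$, let $\mathcal O(X)$ be its ring of regular functions and $\mathrm{VF}(X)$ its Lie algebra of algebraic vector fields. A vector field is *complete* if its flow exists for all complex times.

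Following Varolin [V], $X$ has the *density property* if the complete holomorphic vector fields generate a Lie algebra that is dense among all holomorphic vector fields. It has the stronger *algebraic density property* if $\mathrm{Lie}_{\rm alg}(X)=\mathrm{VF}(X)$, where $\mathrm{Lie}_{\rm alg}(X)$ is generated by the complete algebraic fields.

An *overshear* is a field $g\theta$, where $\theta$ is a locally nilpotent derivation (LND) and $g\in\mathcal O(X)$ satisfies $\theta^2g=0$. Overshears are complete. They generate a subalgebra $\mathrm{Lie}_{\rm os}(X)\subset \mathrm{Lie}_{\rm alg}(X)$. The equality $\mathrm{Lie}_{\rm os}(X)=\mathrm{VF}(X)$ is the *algebraic overshear density property* [AK].

A smooth *Gizatullin surface* is a smooth affine surface, other than $\mathbb C\times\mathbb C^*$, that has a simple normal crossing (SNC) completion whose boundary is a chain of rational curves. (The excluded surface has the density property [V].) The algebraic automorphism group of a Gizatullin surface has an open orbit with finite complement [Gi]. Kovalenko [Ko] showed that this complement can be nonempty.

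Let $\mathrm{AAut}_{\rm hol}(X)$ be the group generated by the flows of complete algebraic fields. A surface is *generalized Gizatullin* if this group has an open orbit with finite complement. Kaliman, Kutzschebauch and Leuenberger [KKL] classified these surfaces by their boundary graphs. Andrist, Kutzschebauch and Poloni [AKP] asked which of them have the density property or its algebraic version.

### Previous results

The density property was known for the following Gizatullin surfaces:

- Danielewski surfaces (Kaliman and Kutzschebauch [KK2]);
- Danilov–Gizatullin surfaces (Donzelli [D]);
- surfaces whose standard boundary has four components [AKP];
- surfaces with an $\mathbb A^1$-fibration whose only degenerate fibre is reduced (Andrist [A]).

The survey [FK] lists the last result as the most general one. Andrist [A, §1] conjectured that every Gizatullin surface with a transitive algebraic automorphism group has the algebraic density property. As noted in [AK], even the holomorphic density property was not known for all of these homogeneous surfaces.

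### New results

**Theorem A.** *Every smooth Gizatullin surface has the density property.*

By standard consequences of the density property (see [FK]), every such surface is an Oka manifold, and its holomorphic automorphism group is $m$-transitive for all $m$. In particular, exceptional points like Kovalenko's never occur in the holomorphic category.

**Theorem B.** *If $X$ is a smooth Gizatullin surface, then $\mathrm{Lie}_{\rm os}(X)$ has finite codimension in $\mathrm{VF}(X)$. If the algebraic automorphism group is transitive, then $\mathrm{Lie}_{\rm os}(X)=\mathrm{VF}(X)$. In particular, Andrist's conjecture holds.*

**Theorem C.** *Let $X$ be a smooth affine surface with a nontrivial $\mathbb G_a$-action.*

1. *$\mathrm{Lie}_{\rm alg}(X)$ has finite codimension in $\mathrm{VF}(X)$ if and only if $X$ is generalized Gizatullin.*
2. *$X$ has the algebraic density property if and only if $\mathrm{AAut}_{\rm hol}(X)$ is transitive.*

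Kovalenko's examples are $\mathrm{AAut}_{\rm hol}$-homogeneous [KKL], so they have the algebraic density property.

One step of the proof works in every dimension. A smooth affine variety is *flexible* if LNDs span each tangent space. Equivalently, their flows generate a transitive group [AFKKZ].

**Theorem D.** *Let $X$ be a smooth flexible affine variety of positive dimension. Suppose that $\mathcal O(X)$ is integral over the subalgebra generated by the kernels of the nonzero LNDs. Then $X$ has the algebraic overshear density property. The integrality hypothesis holds whenever $X$ has a nontrivial $\mathrm{SL}_2$-action.*

Earlier criteria for $\mathrm{SL}_2$-varieties [DDK, ADFHK] impose further conditions on the action.

We do not decide whether every smooth Gizatullin surface is $\mathrm{AAut}_{\rm hol}$-homogeneous. Nor do we treat surfaces without $\mathbb G_a$-actions, such as $(\mathbb C^*)^2$.

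### Method

Flenner, Kaliman and Zaidenberg [FKZ1, §§2.3 and 5] use two adjacent $0$-curves in the boundary to map a surface to $\mathbb P^1\times\mathbb P^1$. They record the surface by the "feathers" attached to its boundary, and they move the two zeros along the boundary to recover the orbit map of a $\mathbb C^*$-action.

We use all positions of the two zeros, with no group action present. This gives a finite map to $\mathbb C^2$ whose components are invariants of LNDs. It also lets us move any given point off the feathers, by a biholomorphism onto a possibly different Gizatullin surface.

Explicit chains of charts appear in [A] in the reduced case, and algebraic shifts of feathers appear in [FKZ3]. The strategy of finding an $\mathcal O(X)$-module inside the Lie algebra is due to Kaliman and Kutzschebauch [KK1]. Identity (1) below is in the spirit of their bracket formula, but it needs no compatible pair.

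## 2. A criterion in arbitrary dimension

Let $X$ be a smooth affine variety, and let $\mathfrak L\subset\mathrm{VF}(X)$ be a Lie subalgebra containing all overshears. Put
$$I(\mathfrak L)=\{g\in\mathcal O(X): g\,\mathrm{VF}(X)\subset\mathfrak L\}.$$
This is an ideal. Let $Z(\mathfrak L)$ be its zero set.

The formula $\xi(g)\zeta=[\xi,g\zeta]-g[\xi,\zeta]$ shows that every $\xi\in\mathfrak L$ preserves $I(\mathfrak L)$. Hence $Z(\mathfrak L)$ is invariant under the flows of fields in $\mathfrak L$. If $Z(\mathfrak L)$ is finite, then $\mathfrak L$ has finite codimension. If it is empty, then $\mathfrak L=\mathrm{VF}(X)$.

Call $k\in\mathcal O(X)$ an *$\mathfrak L$-integral* if there is a field $\eta\ne0$ with $\eta k=0$ and $\mathbb C[k]\eta\subset\mathfrak L$. Every element of the kernel of a nonzero LND is an $\mathfrak L$-integral. Every element of the kernel of a nonzero complete algebraic field is a $\mathrm{Lie}_{\rm alg}(X)$-integral.

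**Proposition 2.1.** *Suppose that $X$ has a nonzero LND $\theta$ and that $\mathcal O(X)$ is integral over the algebra generated by the $\mathfrak L$-integrals. Then $\mathfrak L$ contains $\mathcal O(X)\,g\theta$ for some $g\neq0$. If moreover $X$ is a surface or is flexible, then $I(\mathfrak L)\ne0$.*

*Proof.* Let $A=\ker\theta$. Choose $y\in\mathcal O(X)$ with $a=\theta y\in A\setminus\{0\}$. For any such $y$ one has $\mathcal O(X)_a=A_a[y]$. In particular, $A$ has transcendence degree $\dim X-1$, so a field annihilating $A$ is a rational multiple of $\theta$.

**Step 1: a bracket identity.** For $h\in A$ and every vector field $\xi$,
$$[h\theta,[y\theta,\xi]]-[\theta,[hy\theta,\xi]]=a\,\xi(h)\,\theta. \tag{1}$$
To check this, put $\zeta=[y\theta,\xi]$. Then $\zeta(h)=y\,\theta(\xi h)$ and $[hy\theta,\xi]=h\zeta-y\,\xi(h)\theta$. Therefore
$$[h\theta,\zeta]=h[\theta,\zeta]-y\,\theta(\xi h)\,\theta,$$
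$$[\theta,[hy\theta,\xi]]=h[\theta,\zeta]-\bigl(a\,\xi(h)+y\,\theta(\xi h)\bigr)\theta.$$
Subtracting gives (1).

We may replace $y$ by $h'y$ with $h'\in A$. All fields on the left of (1) other than $\xi$ are overshears, so
$$h'a\,\xi(h)\,\theta\in\mathfrak L\qquad(\xi\in\mathfrak L,\ h,h'\in A). \tag{2}$$

**Step 2: an algebra of coefficients.** Let $B$ be the linear span of all nonempty products of the functions
$$h'a\,\theta(\xi h)\qquad(\xi\in\mathfrak L,\ h,h'\in A). \tag{3}$$
Then $B$ is closed under multiplication and is an $A$-module. It is also stable under $\theta$, because $\theta(\xi h)=[\theta,\xi](h)$.

Suppose that $g\theta\in\mathfrak L$. Apply (2) to the field $[g\theta,\xi]$, whose value on $h$ is $g\,\theta(\xi h)$. This shows that $g\theta$ multiplied by any function (3) again lies in $\mathfrak L$. Starting with $g=1$, we obtain
$$B\theta\subset\mathfrak L.$$

**Step 3: $B$ contains a nonzero ideal.** Let $k\notin A$ be an $\mathfrak L$-integral, with associated field $\eta$. Then $\eta$ is not a rational multiple of $\theta$, so $\eta h\ne0$ for some $h\in A$. Put
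$$\alpha=a\,\theta(\eta h),\qquad \beta=a\,\theta(k)\,\eta(h)\ne0.$$
Taking $\xi=k^j\eta$ in (3) gives
$$c_j=k^j\alpha+jk^{j-1}\beta\in B\qquad(j\ge0).$$
Direct expansion gives $c_1c_j-c_0c_{j+1}=jk^{j-1}\beta^2$. Hence $\beta^2\,\mathbb C[k]\subset B$.

Since $\mathcal O(X)$ is finitely generated, it is integral over $A[k_1,\dots,k_r]$ for finitely many $\mathfrak L$-integrals $k_i\notin A$. Here $r\ge1$, by transcendence degree. Multiplying the inclusions just obtained, we find $b\neq0$ with
$$b\,A[k_1,\dots,k_r]\subset B.$$

The elements $b$ and $bk_1$ cannot both lie in $A$. Applying $\theta$ repeatedly to one of them, we find $z\in B$ with $\theta z\ne0$ and $\theta^2z=0$.

Put $S=A[k_1,\dots,k_r,z]$. Then $bS\subset B$. The ring $\mathcal O(X)$ is a finite $S$-module with the same fraction field as $S$. Thus $e\,\mathcal O(X)\subset S$ for some $e\neq0$, and $\mathcal O(X)\,be\,\theta\subset\mathfrak L$.

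**Step 4: the other directions.** Let $N$ be the largest $\mathcal O(X)$-submodule of $\mathrm{VF}(X)$ contained in $\mathfrak L$. The formula $f[\xi,\nu]=[\xi,f\nu]-\xi(f)\nu$ shows that $[\mathfrak L,N]\subset N$. Take $\nu=be\,\theta\in N$. For $k$ and $\eta$ as in Step 3,
$$\nu(k)\,\eta=k[\eta,\nu]-[k\eta,\nu]\in N,\qquad \nu(k)\ne0.$$

If $X$ is a surface, this shows that $N$ has rank two.

If $X$ is flexible, note that every LND $\eta$ not proportional to $\theta$ has some $k\notin A$ in its kernel. So $N$ contains a nonzero multiple of every nonzero LND, and again it has full rank.

In both cases $\mathrm{VF}(X)/N$ is a finitely generated torsion module. Its annihilator is $I(\mathfrak L)$, which is therefore nonzero. ∎

**Proof of Theorem D.** Apply Proposition 2.1 to $\mathfrak L=\mathrm{Lie}_{\rm os}(X)$. The set $Z(\mathfrak L)\neq X$ is invariant under a transitive group, so it is empty.

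If $\mathrm{SL}_2$ acts nontrivially, then $\mathcal O(X)$ is a sum of finite-dimensional simple modules. Each is spanned by the translates of a highest weight vector. Each translate is fixed by a one-dimensional unipotent subgroup, and every such subgroup acts nontrivially on $X$. Thus the kernels of nonzero LNDs span $\mathcal O(X)$. ∎

## 3. Moving the zeros along the boundary

Let $Y$ be a smooth projective SNC completion of an affine surface $X$, with rational boundary components. The *weight* of a component is its self-intersection number. We use two standard facts.

First, a boundary component $V$ of weight $0$ is a fibre of a $\mathbb P^1$-fibration, and the support of each fibre is an SNC tree. The base is $\mathbb P^1$, because some boundary component must dominate it. So there is a morphism $f:Y\to\mathbb P^1$ with polar divisor $V$, and $f\in\mathcal O(X)$.

Second, suppose that $V$ has exactly two neighbours in the boundary graph. An *elementary transformation at $V$* blows up its intersection with one neighbour and then contracts $V$. It replaces $V$ by a new $0$-curve, lowers the weight of that neighbour by one, and raises the weight of the other by one. It is an isomorphism away from $V$ and preserves $f$.

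In this section and the next, $X$ is a smooth Gizatullin surface. It has a *standard completion* ([FKZ2]; see [FKZ1, §4.1]), whose boundary chain has weights
$$0,\,0,\,-r_1,\dots,-r_n,\qquad r_j\ge2.$$
If $n=0$, then $X=\mathbb C^2$, and Theorems A and B are due to Andersén and Lempert [AL]. We assume $n\ge1$.

A completion has *type $i$*, for $0\le i\le n$, if its boundary is a chain
$$L_1,\dots,L_i,\ U,\ V,\ R_{i+1},\dots,R_n$$
with weights $-r_1,\dots,-r_i,\,0,\,0,\,-r_{i+1},\dots,-r_n$.

Starting from type $i-1$, perform $r_i$ elementary transformations at $V$, each centred on $U$. Rename the resulting curves $U,V,R_i$ as $L_i,U,V$. This gives a completion of type $i$, and the mirror operation is its inverse.

Thus every completion of type $i$ belongs to a sequence $Y_0,\dots,Y_n$ of completions of types $0,\dots,n$, with
$$Y_{j-1}\setminus V=Y_j\setminus U\qquad(1\le j\le n). \tag{4}$$
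We call such a sequence a *ladder*. It carries functions $f_0,\dots,f_{n+1}\in\mathcal O(X)$ such that, on $Y_i$, the polar divisor of $f_i$ is $U$ and that of $f_{i+1}$ is $V$.

**Lemma 3.1** (cf. [FKZ1, §2.3]). *For suitable constants $b_i,a_{i+1}$, the map*
$$\Phi_i=(s,t)=(f_i-b_i,\ f_{i+1}-a_{i+1}):Y_i\to\mathbb P^1\times\mathbb P^1$$
*has the following properties.*

1. *It is a composition of point blow-ups over $\mathbb C^2$.*
2. *If $i<n$, then $s=0$ on all the $R_j$, and $R_{i+1}$ is the proper transform of $\{s=0\}$.*
3. *If $i>0$, then $t=0$ on all the $L_j$, and $L_i$ is the proper transform of $\{t=0\}$.*
4. *All centres lie over the axes occurring in 2 and 3.*

*Proof.* The morphism has degree $U\cdot V=1$, so it is a composition of blow-ups. The preimages of the two lines at infinity are $U$ and $V$, and neither is contracted. This gives 1.

The connected curve $\bigcup R_j$ misses $U$, so $f_i$ takes a constant value $b_i$ on it. The curve $R_{i+1}$ meets $V$, so it is not contracted. This gives 2, and 3 is symmetric.

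An exceptional curve misses $U\cup V$, but it must meet the boundary because $X$ is affine. This gives 4. ∎

The constants $a_1$ and $b_n$ are arbitrary. We choose $b_n$ so that no centre of $\Phi_n$ lies over $\{s=0\}$.

By the lemma, $\Phi_0$ identifies
$$\Omega=\{f_0\neq b_0\}\subset X$$
with $\mathbb C^*\times\mathbb C$. For large $m$, the field $s^m\partial_t$ extends to an LND $\theta_0$ of $X$. It annihilates $f_0$ and has no zero on $\Omega$. Symmetrically, there is an LND $\theta_1$ that annihilates $f_{n+1}$ and has no zero on $\{f_{n+1}\ne a_{n+1}\}$.

**Lemma 3.2.** *The morphism $(f_0,f_{n+1}):X\to\mathbb C^2$ is finite.*

*Proof.* We first show that for $1\le i\le n$,
$$(f_{i-1}-b_{i-1})(f_{i+1}-a_{i+1})=P_i(f_i), \tag{5}$$
where $P_i$ is a rational function with a pole of order $r_i$ at infinity.

On a general complete fibre of $f_i$, both factors have degree one. The first has its pole on $L_i$ and its zero on $R_i$. The second has its zero on $L_i$ and its pole on $R_i$. Their product is therefore constant on the fibre, which gives (5) with some rational $P_i$.

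In the coordinates $(s,t)$ of $Y_{i-1}$, an elementary transformation centred at $U\cap V$ replaces $s$ by $s/t$. Hence $(f_{i-1}-b_{i-1})/f_i^{r_i}$ restricts to a nonconstant function on $U\subset Y_i$. So does $f_{i+1}$. This determines the pole order of $P_i$.

It suffices to prove that $(f_0,f_{n+1})$ is proper. Take a sequence in $X$ that leaves every compact set and on which $f_0$ is bounded. Passing to a subsequence, we may assume that it converges in every $Y_i$.

Some $f_j$ tends to infinity along the sequence. Otherwise the limit would avoid $U\cup V$ in every $Y_i$, and by (4) it would be the same point in all of them. But in $Y_0$ it would lie on some $R_i$, which is the curve $V$ in $Y_i$.

Take the least such $j$. Then $j\ge1$ and $f_{j-1}=O(|f_j|)$. If $j\le n$, then (5) and $r_j\ge2$ show that $f_{j+1}\to\infty$ and $f_j=O(|f_{j+1}|)$. By induction, $f_{n+1}\to\infty$. ∎

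**Proposition 3.3.** *The set $Z=Z(\mathrm{Lie}_{\rm os}(X))$ is finite and disjoint from $\Omega$.*

*Proof.* By Lemma 3.2 and Proposition 2.1, $Z\neq X$. An irreducible curve in $Z$ would be invariant under $\theta_0$. It would then either lie in $\{f_0=b_0\}$ or contain a nontrivial orbit, so $f_0$ would be constant on it. The same holds for $f_{n+1}$, contradicting Lemma 3.2.

Thus $Z$ is finite. Being invariant, it consists of zeros of $\theta_0$, so it misses $\Omega$. ∎

**Proof of Theorem B.** Finiteness of $Z$ gives finite codimension. The set $Z$ is invariant under all algebraic automorphisms, so it is empty if they act transitively. ∎

## 4. Changing the algebraic structure

Fix a ladder for $X$. A *feather* is a component of the fibre $\{f_0=b_0\}\subset Y_0$ that is not in the boundary. The feathers cover $X\setminus\Omega$.

A feather $F$ misses $U$. It also misses the section $V$, which already meets this fibre in $R_1$. Since $X$ is affine, $F$ meets $R_1\cup\dots\cup R_n$. The fibre is an SNC tree, so $F$ meets this connected chain in exactly one point, and that point lies on exactly one $R_j$. We call $j$ the *level* of $F$.

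The *level of a point* $p\in X$ is the largest level of a feather through $p$, or $0$ if $p\in\Omega$.

For $i\ge1$, let $\Sigma_i$ be the finite set of $c\in\mathbb C^*$ such that $\Phi_i$ blows up $(c,0)$.

**Lemma 4.1.** *Let $F$ be a feather of level $j$, and let $1\le i\le j$. Use the coordinates $(s,t)$ of $Y_i$.*

1. *If $i<j$, then $s=0$ on $F$.*
2. *If $i=j$, then $F$ is the proper transform of a line $\{s=c\}$ with $c\in\Sigma_i$.*

*Proof.* For $m<j$, the curve $F$ misses $V\subset Y_m$. By (4) and induction, $F$ is unchanged in $Y_0,\dots,Y_j$ and meets the boundary only at its point on $R_j$. In particular it misses $U\subset Y_i$, so $s$ is constant on $F$.

If $i<j$, this constant is $0$ by Lemma 3.1.

If $i=j$, then $F$ meets $V$. So it is not contracted by $\Phi_i$, and it is the proper transform of a line $\{s=c\}$. It misses $L_i$, so $(c,0)$ is blown up. For $i<n$ we have $c\ne0$ because $F\ne R_{i+1}$. For $i=n$ we have $c\neq0$ by the choice of $b_n$. ∎

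**Proposition 4.2.** *Let $p\in X$ have level $i\ge1$. There are a smooth Gizatullin surface $X'$ with a ladder and a biholomorphism $X\to X'$ taking $p$ to a point of level less than $i$.*

*Proof.* Write $Y=Y_i$ and $\Phi=\Phi_i$, and let $D$ be the boundary. For $\lambda\in\mathbb C$, consider the holomorphic automorphism
$$\varphi(s,t)=(se^{\lambda t},\,t)$$
of $\mathbb C^2$. It fixes both axes pointwise.

**Construction of $X'$.** The surface $Y^\circ=Y\setminus(U\cup V)$ is obtained from $\mathbb C^2$ by finitely many point blow-ups. Transport the first centre by $\varphi$, lift $\varphi$ to the blow-ups, transport the next centre by this lift, and continue.

Performing the transported blow-ups on $\mathbb P^1\times\mathbb P^1$ gives a smooth projective surface $\Phi':Y'\to\mathbb P^1\times\mathbb P^1$. Let $U',V'$ be its two lines at infinity. We obtain a biholomorphism
$$\tilde\varphi:Y^\circ\to Y'\setminus(U'\cup V'),\qquad \Phi'\circ\tilde\varphi=\varphi\circ\Phi .$$
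Since $\varphi$ fixes the axes pointwise, $\Phi$ and $\Phi'$ blow up the same points of $\mathbb C^2$. Only infinitely near centres can change.

The map $\tilde\varphi$ takes exceptional curves to exceptional curves, and it takes the proper transform of each axis to the proper transform of that axis. Hence
$$D'=U'\cup V'\cup\tilde\varphi(D\cap Y^\circ)$$
is an algebraic SNC chain. Corresponding components of $D$ and $D'$ are blown up equally often, so they have the same weights. The surface $X'=Y'\setminus D'$ is biholomorphic to $X$ through $\tilde\varphi$.

**$X'$ is affine.** By Goodman's theorem [Go], the boundary $D$ of the affine surface $X$ is the support of an effective ample divisor $H$. Let $H'$ be the divisor on $D'$ with the same coefficients. Then $H'^2>0$, and $H'$ has positive intersection with each component of $D'$.

Every other irreducible curve in $Y'$ meets $D'$, since $X'$ contains no compact curve. By the Nakai–Moishezon criterion, $H'$ is ample. Thus $X'$ is a Gizatullin surface and $Y'$ is a completion of type $i$. Give $X'$ the ladder through $Y'$. Its set $\Sigma_i$ is the same as that of $X$.

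**Choice of $\lambda$.** By Lemma 4.1, $p$ lies on the proper transform of a line $\{s=c\}$ with $c\in\Sigma_i$. Write $\Phi(p)=(c,t_0)$ and $p'=\tilde\varphi(p)$. Then
$$s(p')=ce^{\lambda t_0}\ne0.$$
By Lemma 4.1 for $X'$, the point $p'$ lies on no feather of level greater than $i$. It remains to arrange that $p'$ lies on the proper transform of no line $\{s=c'\}$ with $c'\in\Sigma_i$.

If $t_0\ne0$, choose $\lambda$ with $ce^{\lambda t_0}\notin\Sigma_i$.

If $t_0=0$, take $\lambda=1$. Only the line $\{s=c\}$ needs to be excluded. Both $\Phi$ and $\Phi'$ factor through the blow-up of $(c,0)$. The image of $p$ on its exceptional curve is the direction $\partial_t$. The image of $p'$ is therefore the direction
$$d\varphi_{(c,0)}(\partial_t)=c\,\partial_s+\partial_t .$$
Since $c\neq0$, this is not the direction of $\{s=c\}$. So $p'$ is not on the proper transform of that line. ∎

**Proof of Theorem A.** Let $\mathfrak H$ be the closure of the Lie algebra generated by the complete holomorphic fields on $X$. Let $\mathfrak N$ be the set of holomorphic fields $\nu$ with $\mathcal O_{\rm hol}(X)\,\nu\subset\mathfrak H$. Both depend only on the complex manifold $X$.

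Fix $p\in X$. Applying Proposition 4.2 at most $n$ times gives a biholomorphism $\psi:X\to X'$ onto a Gizatullin surface such that $\psi(p)$ has level $0$. By Proposition 3.3, there is $g\in\mathcal O(X')$ with
$$g(\psi(p))\ne0,\qquad g\,\mathrm{VF}(X')\subset\mathrm{Lie}_{\rm os}(X').$$
Regular functions on $X'$ are dense among holomorphic functions. So the pullbacks of the fields in $g\,\mathrm{VF}(X')$ lie in $\mathfrak N$, and they span $T_pX$. Thus $\mathfrak N$ spans every tangent space.

Let $\xi$ be a holomorphic field and $K\subset X$ a holomorphically convex compact set. Finitely many $\nu_j\in\mathfrak N$ span the tangent bundle on a Stein neighbourhood of $K$. By Cartan's Theorem B, $\xi=\sum g_j\nu_j$ there, with holomorphic coefficients $g_j$. By the Oka–Weil theorem, each $g_j$ is a uniform limit on $K$ of global holomorphic functions.

So $\xi$ is approximated on $K$ by elements of $\mathfrak H$. Such sets $K$ exhaust $X$, and hence $\xi\in\mathfrak H$. ∎

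## 5. Surfaces with a $\mathbb G_a$-action

A *fork* in a boundary graph consists of a vertex $E$ of valency three, its *centre*, and two adjacent end vertices $T_1,T_2$ of weight $-2$. We use the following consequence of [KKL, Theorem 1.4].

*A smooth generalized Gizatullin surface has an SNC completion $(Y,D)$ with rational boundary components whose graph is one of the following.*

- **(a)** A chain beginning with two $0$-vertices, or a cycle with two adjacent $0$-vertices.
- **(b)** A fork with centre of weight $-1$, continued by a chain whose first vertex $C_0$ has weight $\ge0$. The other end of the chain may be joined to the centre of a second fork.
- **(c)** A $(-1)$-vertex joined to three end vertices of weight $-2$.
- **(d)** Two forks with adjacent centres $E,E'$, where $E^2=-1$ and $E'^2\ge-1$.

**Lemma 5.1.** *Let $(Y,D)$ be an SNC completion of a smooth affine surface $X$, with rational boundary components. Let $G$ be either a boundary $0$-curve of valency at most two, or the divisor $T_1+2E+T_2$ of a fork with $E^2=-1$. Then there is a morphism $f:Y\to\mathbb P^1$ with polar divisor $G$, and $f|_X$ is a $\mathrm{Lie}_{\rm alg}(X)$-integral.*

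*Proof.* In the second case, contracting $E$ and then $T_1$ turns $T_2$ into a $0$-curve with total transform $G$. So in both cases $G$ is a fibre of a $\mathbb P^1$-fibration $f$. The base is rational, as in Section 3.

Over a suitable Zariski open set $W\subset\mathbb C$, the map $f$ is a $\mathbb P^1$-bundle whose fibres meet $D$ transversally in $G\cdot D\le2$ points. The vector fields on the fibres that vanish at these points form a vector bundle on $W$ of rank $3-G\cdot D\ge1$.

Take a nonzero algebraic section. Multiply it by a nonzero polynomial in $f$ so that it becomes regular on $X$ and vanishes on the fibres outside $W$. The resulting field annihilates $f$. It is complete on each fibre of $f|_X$, and hence it is complete. ∎

**Lemma 5.2.** *On a smooth generalized Gizatullin surface $X$, finitely many $\mathrm{Lie}_{\rm alg}(X)$-integrals define a finite morphism to an affine space.*

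*Proof.* Say that a function *covers* $q\in D$ if it tends to infinity as a point of $X$ tends to $q$. It suffices to cover $D$ by finitely many integrals, because the map they define is then proper.

We use the following procedure. Start with a $0$-curve $V$ of valency at most two. Lemma 5.1 covers all its points. If there is a next component, elementary transformations at $V$ give it any prescribed weight, and they do not change $Y$ near the points not yet covered.

If that next component has valency at most two, give it weight $0$ and repeat. If it is the centre of a fork, give it weight $-1$ and cover the whole fork by Lemma 5.1.

In case (a), cover the first $0$-curve and run the procedure from the second until all components have been treated.

In case (b), cover the first fork. Then blow up $E\cap C_0$, and its infinitely near points on $C_0$, until $C_0^2=0$. This changes $Y$ only over a covered point. Run the procedure from $C_0$.

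In case (c), the three forks cover $D$.

In case (d), cover the first fork. Blow up over $E\cap E'$ until $E'^2=-1$, and cover the second fork. ∎

**Proof of Theorem C.** Put $\mathfrak L=\mathrm{Lie}_{\rm alg}(X)$.

Suppose that $X$ is generalized Gizatullin. By Lemma 5.2 and Proposition 2.1, $Z(\mathfrak L)$ is a proper algebraic subset. It is invariant under $\mathrm{AAut}_{\rm hol}(X)$, so it misses the open orbit. It is therefore finite, and it is empty if the group is transitive. This proves both "if" statements.

Conversely, suppose that $\mathfrak L$ has finite codimension $c$. Let $T$ be the set of points where $\mathfrak L$ does not span the tangent space. Algebraic vector fields can take arbitrary values on a finite set, so $T$ has at most $c$ points.

By Chow's theorem on bracket-generating families, the $\mathrm{AAut}_{\rm hol}(X)$-orbit of every point outside $T$ is open. Since $X\setminus T$ is connected, it lies in a single orbit. Thus $X$ is generalized Gizatullin, and the group is transitive if $c=0$. ∎

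## References

- **[A]** R. B. Andrist, *The density property for Gizatullin surfaces with reduced degenerate fibre*, J. Geom. Anal. 28 (2018); arXiv:1701.03373.
- **[ADFHK]** R. B. Andrist, J. Draisma, G. Freudenburg, G. Huang, F. Kutzschebauch, *A criterion for the algebraic density property of smooth affine SL₂-varieties*, arXiv:2502.13903.
- **[AFKKZ]** I. Arzhantsev, H. Flenner, S. Kaliman, F. Kutzschebauch, M. Zaidenberg, *Flexible varieties and automorphism groups*, Duke Math. J. 162 (2013).
- **[AK]** R. B. Andrist, F. Kutzschebauch, *Algebraic overshear density property*, arXiv:1906.04131.
- **[AKP]** R. B. Andrist, F. Kutzschebauch, P.-M. Poloni, *The density property for Gizatullin surfaces of type $[[0,0,-r_2,-r_3]]$*, arXiv:1510.08771.
- **[AL]** E. Andersén, L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992).
- **[D]** F. Donzelli, *Algebraic density property of Danilov–Gizatullin surfaces*, arXiv:1009.4209.
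- **[DDK]** F. Donzelli, A. Dvorsky, S. Kaliman, *Algebraic density property of homogeneous spaces*, arXiv:0806.1935.
- **[FK]** F. Forstnerič, F. Kutzschebauch, *The first thirty years of Andersén–Lempert theory*, arXiv:2111.08802.
- **[FKZ1]** H. Flenner, S. Kaliman, M. Zaidenberg, *Completions of $\mathbb C^*$-surfaces*, in *Affine Algebraic Geometry*, Osaka Univ. Press, 2007.
- **[FKZ2]** H. Flenner, S. Kaliman, M. Zaidenberg, *Birational transformations of weighted graphs*, same volume.
- **[FKZ3]** H. Flenner, S. Kaliman, M. Zaidenberg, *Smooth affine surfaces with non-unique $\mathbb C^*$-actions*, J. Algebraic Geom. 20 (2011).
- **[Gi]** M. H. Gizatullin, *Quasihomogeneous affine surfaces*, Math. USSR Izv. 5 (1971), 1057–1081.
- **[Go]** J. E. Goodman, *Affine open subsets of algebraic varieties and ample divisors*, Ann. of Math. 89 (1969).
- **[KK1]** S. Kaliman, F. Kutzschebauch, *Criteria for the density property of complex manifolds*, Invent. Math. 172 (2008).
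- **[KK2]** S. Kaliman, F. Kutzschebauch, *Density property for hypersurfaces $UV=P(\bar X)$*, Math. Z. 258 (2008).
- **[KKL]** S. Kaliman, F. Kutzschebauch, M. Leuenberger, *Complete algebraic vector fields on affine surfaces*, Internat. J. Math. 31 (2020); arXiv:1411.5484.
- **[Ko]** S. Kovalenko, *Transitivity of automorphism groups of Gizatullin surfaces*, Int. Math. Res. Not. (2015).
- **[V]** D. Varolin, *The density property for complex manifolds and geometric structures*, J. Geom. Anal. 11 (2001).
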